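# Modular functors from locally rigid categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the balanced braided presentable categories for which the morphism spaces in factorization homology glue, through their canonical maps, to a modular functor: they are exactly the locally rigid ones. The modular functor then exists on all compact oriented surfaces, closed ones included, and admits gluing along intervals and circles. No projective objects, no compact objects and no ribbon condition are needed. The proof also applies to differential graded categories. It gives a homotopy coherent open-closed modular functor for every abelian ribbon category. Two examples describe what happens beyond rigidity.

## 1 Introduction and summary

A modular functor [BK01] organizes the conformal blocks of a two-dimensional conformal field theory into mapping class group representations that can be computed by cutting surfaces. It is called *open* if it is defined on surfaces with boundary and allows cuts along intervals. It is called *open-closed* if it is defined on all compact oriented surfaces and also allows cuts along circles.

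Let $\mathcal A$ be a framed $E_2$-algebra in presentable linear categories, with unit $I$. Its factorization homology $\int_\Sigma\mathcal A$ has a distinguished object $\mathcal O_\Sigma$, on which boundary labels act. Generalizing [Woi25, Theorem 6.1], Yeral proves in [Yer26, Theorem 3.4] that

$$X\longmapsto \mathsf{Hom}_{\int_\Sigma\mathcal A}(\mathcal O_\Sigma,X\rhd\mathcal O_\Sigma)\qquad (X\text{ compact projective})\tag{1.1}$$

defines an open modular functor under four assumptions:

- $\mathcal A$ has enough compact projective objects,
- all compact objects have duals,
- $I$ is compact,
- the balancing is compatible with duals.

We replace these with a single condition that is also necessary, and we extend the conclusion to all surfaces. One calls $\mathcal A$ *locally rigid* if it is dualizable as a presentable category and its monoidal product has a cocontinuous right adjoint as a bimodule functor.

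For *any* $\mathcal A$, a universal property extends (1.1) to a functor $\mathsf{FH}(\Sigma)$ for each open-closed bordism $\Sigma$ (Definition 2.1). It comes with canonical maps for gluing and disjoint union, which need not be invertible. We call $\Sigma$ *marked* if each of its components has some incoming or outgoing boundary.

**Theorem 3.5.** *For a framed $E_2$-algebra $\mathcal A$ in $\mathsf{Pr}$, the following are equivalent:*

*(a) $\mathcal A$ is locally rigid.*

*(b) There is an open-closed modular functor that agrees with $\mathsf{FH}$, canonical maps included, on marked bordisms.*

*(c) The canonical maps of $\mathsf{FH}$ are invertible whenever all bordisms involved are disjoint unions of disks with at least one marked interval each.*

*(d) The monoidal category $\mathcal A$ underlies an open modular functor that is functorial for embeddings of surfaces.*

If there are enough compact projective objects, (a) just says that these have duals (Corollary 3.6). Yeral's theorem is therefore a special case. The category assigned to the circle is equivalent to the Drinfeld center of $\mathcal A$.

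*Derived conformal blocks.* Theorem 3.5 also holds for presentable dg categories, with values in their homotopy bicategory. If the unit is compact, we lift the modular functor to a symmetric monoidal functor on the entire open-closed bordism $\infty$-category (Theorem 3.9). This applies to the ind-completed bounded derived category of *every* abelian rigid balanced braided category, even if it has no non-zero projective object (Corollary 3.10). We do not prove this lift for a non-compact unit.

*Beyond rigidity.* Rigidity cannot be weakened to Grothendieck–Verdier duality: (1.1) may define a cyclic algebra on disks and still admit no gluing isomorphism for the annulus (Proposition 4.1). On the other hand, the converse in Theorem 3.5 does need the canonical maps. There is a non-rigid category for which (1.1) is an open modular functor with other gluing maps (Proposition 4.2).

*Relation to earlier work.* Open theories have partial extensions to the closed sector by [BSZ25]. Müller and Woike [MW26] construct, without rigidity, open-closed modular functors *with singularities* on surfaces that have boundary in each component.

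For linear categories generated by dualizable compact projective objects, closed surfaces are already accessible through string-nets and admissible skeins [FSY23, MSWY23, RST24, HSS26]. Under the ribbon condition, skein categories compute factorization homology [BH24]. Within this class, our contribution is formula (1.1) without the ribbon condition, together with the converse. Those methods do not cover general locally rigid categories or the dg setting. Homotopy coherent modular functors for finite modular categories are constructed in [SW21].

Our proof uses no skeins. It adapts to braided categories the pull-push construction that Ben-Zvi, Francis and Nadler give for symmetric ones [BZFN10]. Local rigidity, also called semi-rigidity, comes from [BZN09, AGKRRV20], see also [Ram24]. The implication (d) $\Rightarrow$ (a) is close to the characterization of rigidity by adjunctions between surfaces in [MW25, Section 3].

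## 2 Preliminaries

We fix a field $k$.

### 2.1 Presentable categories

We treat two settings at once.

- In the *linear setting*, $\mathsf{Pr}$ is the symmetric monoidal bicategory of presentable $k$-linear categories, cocontinuous linear functors and all natural transformations. Its unit is $\mathcal V=\mathsf{Vect}$.
- In the *dg setting*, we use presentable dg categories, with unit $\mathcal V=D(k)$. Algebras, modules, functor categories, relative tensor products and factorization homology are taken in the $\infty$-categorical sense. As the target of a modular functor, $\mathsf{Pr}$ means the homotopy bicategory. "Compact projective" is to be read as "compact".

Functors are 1-morphisms of $\mathsf{Pr}$, with one exception: the right adjoint $f^R$ of a functor $f$ always exists, but need not be cocontinuous. If $f$ is a module functor, then $f^R$ has a lax module structure. If $f^R$ is cocontinuous and this structure is strong, then $f\dashv f^R$ is an adjunction of module functors.

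For $f:\mathcal N\to\mathcal K$, the functor $f\circ-:\mathsf{Fun}(\mathcal M,\mathcal N)\to\mathsf{Fun}(\mathcal M,\mathcal K)$ is cocontinuous between presentable categories. We denote its right adjoint by $\mathsf{Lift}_f$. Thus $\mathsf{Lift}_f(g)$ is terminal among functors $G$ with a map $fG\to g$. It has the following properties.

- **(L1)** If $f^R$ is cocontinuous, then $\mathsf{Lift}_f(g)=f^Rg$.
- **(L2)** $\mathsf{Lift}_{ff'}=\mathsf{Lift}_{f'}\mathsf{Lift}_f$.
- **(L3)** If $\mathcal M$ has enough compact projective objects, then $\mathsf{Lift}_f(g)$ is the cocontinuous functor that agrees with $f^Rg$ on them.

The last property holds because cocontinuous functors on $\mathcal M$ are then the same as linear functors on $\mathsf{cp}(\mathcal M)$.

We call $f$ *affine* if $f^R$ is cocontinuous and conservative. Conservativity means that the image of $f$ generates under colimits.

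- **(A1)** Affine functors are closed under composition and $\boxtimes$.
- **(A2)** If $f$ and $gf$ are affine, then so is $g$.

For (A1), note that $\boxtimes$ preserves adjunctions in $\mathsf{Pr}$ and that pure tensors generate. For (A2), note that $f^R$ preserves and reflects colimits.

### 2.2 Open-closed modular functors

The objects of the symmetric monoidal bicategory $\mathsf{Bord}$ are compact oriented 1-manifolds. A 1-morphism $\Sigma:B_0\to B_1$ is a compact oriented surface with incoming boundary $B_0$, outgoing boundary $B_1$ and possibly free boundary. The 2-morphisms are isotopy classes of oriented diffeomorphisms relative to $B_0\cup B_1$.

An *open-closed modular functor* is a symmetric monoidal pseudofunctor $\mathsf{Bord}\to\mathsf{Pr}$, as in [FSY23]. For an *open* modular functor, one allows only unions of intervals and only surfaces without closed components. This is equivalent to the operadic definition used in [Yer26], see [MW25, Section 2].

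An *embedding* between bordisms $B_0\to B_1$ is an oriented embedding that is the identity near $B_0\cup B_1$ and meets every component of its target. It may send free boundary to the interior. A modular functor is *functorial for embeddings* if it extends to the bicategory whose 2-morphisms are isotopy classes of embeddings.

### 2.3 Factorization homology

Let $\mathcal A$ be a framed $E_2$-algebra in $\mathsf{Pr}$. We write $\mathcal A_W$ for its factorization homology over the interior of a surface $W$. For a 1-manifold $B$, we put $\mathcal A_B=\mathcal A_{B\times[0,1]}$. This is an algebra by stacking. The choice of an interval in each component of $B$ gives a monoidal functor

$$\mathcal A^{\boxtimes\pi_0B}\longrightarrow\mathcal A_B .\tag{2.1}$$

By [AF15], $W\mapsto\mathcal A_W$ is a symmetric monoidal functor for embeddings and isotopies, and it satisfies *excision*:

$$\mathcal A_{W\cup_BW'}\simeq\mathcal A_W\boxtimes_{\mathcal A_B}\mathcal A_{W'} .$$

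We suppress choices of collars and tubular neighbourhoods, since they form contractible spaces.

Suppose that $x:\mathcal M\to\mathcal A_W$ and $y:\mathcal N\to\mathcal A_W$ are given; they will always be induced by embeddings. A *functor over $W$* is a functor $G:\mathcal M\to\mathcal N$ together with a map $yG\to x$. Maps of functors over $W$ must respect this datum. Functors over surfaces can be composed, pushed forward along embeddings, and tensored along disjoint unions.

**Definition 2.1.** For a bordism $\Sigma:B_0\to B_1$, let $i_\Sigma:\mathcal A_{B_0}\to\mathcal A_\Sigma$ and $o_\Sigma:\mathcal A_{B_1}\to\mathcal A_\Sigma$ be induced by the collars. We define

$$\mathsf{FH}(\Sigma)=\mathsf{Lift}_{o_\Sigma}(i_\Sigma):\mathcal A_{B_0}\longrightarrow\mathcal A_{B_1},$$

the terminal functor over $\Sigma$. Terminality gives the *canonical maps*

$$\mathsf{FH}(\Sigma')\,\mathsf{FH}(\Sigma)\to\mathsf{FH}(\Sigma'\circ\Sigma),\qquad \mathsf{FH}(\Sigma)\boxtimes\mathsf{FH}(\Sigma')\to\mathsf{FH}(\Sigma\sqcup\Sigma'),$$

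as well as an action of the mapping class group.

If $B_1=\emptyset$, then $o_\Sigma^R=\mathsf{Hom}(\mathcal O_\Sigma,-)$ and $i_\Sigma(X)=X\rhd\mathcal O_\Sigma$. By (L3), Definition 2.1 therefore recovers (1.1) with its mapping class group action.

## 3 Factorization homology construction of open-closed modular functors

### 3.1 Locally rigid algebras

We say that an algebra in $\mathsf{Pr}$ has *rigid multiplication* if the right adjoint $\delta$ of its product $\mu$ is cocontinuous and its lax bimodule structure is strong. It is *locally rigid* if, in addition, it is dualizable in $\mathsf{Pr}$. Both properties are preserved by $\boxtimes$ and by reversing the product.

In this subsection, $\mathcal A$ is braided and locally rigid, with unit $u:\mathcal V\to\mathcal A$. The three lemmas below are variants of facts known for stable categories [Gai13, Appendix D], [AGKRRV20, Appendix C]. We include proofs that work in both of our settings.

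Write $\Delta=\delta(I)=\Delta'\boxtimes\Delta''$ in Sweedler notation. Then

$$\delta(Y)\cong(Y\otimes\Delta')\boxtimes\Delta''\cong\Delta'\boxtimes(\Delta''\otimes Y).\tag{3.1}$$

Let $\mathcal M$ be a left $\mathcal A$-module. Applying $-\boxtimes_{\mathcal A}\mathcal M$ to $\mu\dashv\delta$ shows that the action $a_{\mathcal M}:\mathcal A\boxtimes\mathcal M\to\mathcal M$ has the right adjoint

$$c_{\mathcal M}(M)=\Delta'\boxtimes(\Delta''\rhd M).$$

This is an adjunction of left module functors, and it is pseudonatural in $\mathcal M$.

For a second module $\mathcal K$, the forgetful functor

$$\mathsf{Fun}_{\mathcal A}(\mathcal M,\mathcal K)\to\mathsf{Fun}(\mathcal M,\mathcal K)\simeq\mathsf{Fun}_{\mathcal A}(\mathcal A\boxtimes\mathcal M,\mathcal K)$$

is precomposition with $a_{\mathcal M}$. It therefore has the left adjoint

$$L(H)=a_{\mathcal K}\circ(\mathrm{id}\boxtimes H)\circ c_{\mathcal M}.\tag{3.2}$$

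The unit of this adjunction is induced by the unit $I\boxtimes M\to c_{\mathcal M}(M)$.

**Lemma 3.1.** *There is a functor $\varepsilon:\mathcal A\to\mathcal V$ such that the pairing $\varepsilon\mu$ is non-degenerate with copairing $\Delta$.*

*Proof.* The dual $\mathcal A^*=\mathsf{Fun}(\mathcal A,\mathcal V)$ is a left module via $X\rhd\varphi=\varphi(-\otimes X)$. Write $a\dashv c$ for its action adjunction. Define

$$\Psi:\mathcal A^*\to\mathcal A,\qquad \Psi\varphi=(\mathrm{id}\boxtimes\varphi)\Delta .$$

By (3.1), we have $\Psi(X\rhd\varphi)\cong X\otimes\Psi\varphi$.

Dualizability identifies $\mathcal A\boxtimes\mathcal A^*$ with $\mathsf{Fun}(\mathcal A,\mathcal A)$. Let $\rho:\mathcal A\to\mathsf{Fun}(\mathcal A,\mathcal A)$ send $X$ to $-\otimes X$. By (3.2), its left adjoint is $L(X\boxtimes\varphi)=\Psi\varphi\otimes X$. The braiding and (3.1) now give

$$L\cong\Psi a,\qquad c\cong\rho\Psi .$$

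For the second isomorphism, note that $c(\varphi)$ sends $Y$ to

$$\Delta'\,\varphi(Y\otimes\Delta'')\cong\Delta'\,\varphi(\Delta''\otimes Y)\cong Y\otimes\Psi\varphi .$$

We obtain natural isomorphisms

$$\mathsf{Hom}(\Psi\varphi,\Psi\psi)\cong\mathsf{Hom}(I\boxtimes\varphi,\rho\Psi\psi)\cong\mathsf{Hom}(I\boxtimes\varphi,c\psi)\cong\mathsf{Hom}(\varphi,\psi).$$

Hence $\Psi^R\Psi\cong\mathrm{id}$. The existence of any such isomorphism forces the unit of the adjunction to be invertible [Joh02, Lemma A1.1.1]. Moreover, $c\Psi^R\cong\rho$ is conservative, so $\Psi^R$ is conservative. Thus $\Psi$ is an equivalence.

Put $\varepsilon=\Psi^{-1}(I)$, so that $\Psi^{-1}(X)=\varepsilon(-\otimes X)$. Then $\Psi$ carries the evaluation and coevaluation of $\mathcal A$ to $\varepsilon\mu$ and $\Delta$. $\square$

In particular, $(\mathrm{id}\boxtimes\varepsilon)\delta\cong\mathrm{id}$ and $(\varepsilon\boxtimes\mathrm{id})\Delta\cong I$. Applying $\mathrm{id}\boxtimes\varepsilon$ to the unit $I\boxtimes X\to\delta(X)$ gives a map

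$$e:u\varepsilon\longrightarrow\mathrm{id}_{\mathcal A}.$$

In general $\varepsilon$ is not right adjoint to $u$, but it behaves like a right adjoint on module functors.

**Lemma 3.2.** *For every left module functor $G:\mathcal M\to\mathcal A\boxtimes\mathcal N$, the map $e$ exhibits $(\varepsilon\boxtimes\mathrm{id})G$ as $\mathsf{Lift}_{u\boxtimes\mathrm{id}}(G)$. In particular, $(\varepsilon,e)=\mathsf{Lift}_u(\mathrm{id})$.*

*Proof.* For $F:\mathcal M\to\mathcal N$, put

$$\widetilde F=L\big((u\boxtimes\mathrm{id})F\big)=(\mathrm{id}\boxtimes F)c_{\mathcal M}.$$

The functor $F\mapsto\widetilde F$ is left adjoint to the restriction of $\mathsf{Lift}_{u\boxtimes\mathrm{id}}$ to module functors.

By Lemma 3.1, $\mathcal A\boxtimes\mathcal N$ is the coinduced module $\mathsf{Fun}(\mathcal A,\mathcal N)$. Hence composition with $\varepsilon\boxtimes\mathrm{id}$ is an equivalence

$$\mathsf{Fun}_{\mathcal A}(\mathcal M,\mathcal A\boxtimes\mathcal N)\simeq\mathsf{Fun}(\mathcal M,\mathcal N).$$

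It sends $\widetilde F$ to $F$, naturally in $F$. So $F\mapsto\widetilde F$ is an equivalence as well. Consequently, the unit $(u\boxtimes\mathrm{id})F\to\widetilde F$ exhibits $F$ as the lift of $\widetilde F$.

Now take $F=(\varepsilon\boxtimes\mathrm{id})G$. Pseudonaturality of $a\dashv c$ gives

$$\widetilde F\cong(\mathrm{id}\boxtimes\varepsilon\boxtimes\mathrm{id})(\delta\boxtimes\mathrm{id})G\cong G .$$

By the definition of $e$, this isomorphism carries the unit to $(e\boxtimes\mathrm{id})G$. $\square$

**Lemma 3.3.** *Let $\mathcal A\to\mathcal B$ be a monoidal functor whose image generates $\mathcal B$ under colimits. Let $f:\mathcal M\to\mathcal N$ be a functor of left, or of right, $\mathcal B$-modules. If $f^R$ is cocontinuous, then its lax module structure is strong.*

*Proof.* We treat left modules. The map $X\rhd f^RN\to f^R(X\rhd N)$ is a transformation between functors that are cocontinuous in $X$. We may therefore assume $\mathcal B=\mathcal A$. The map is the mate $\lambda$ of the isomorphism

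$$\phi:fa_{\mathcal M}\cong a_{\mathcal N}(\mathrm{id}\boxtimes f).$$

By Lemma 3.1, the formula $t(H)=(\mathrm{id}\boxtimes H)(\Delta\boxtimes\mathrm{id})$ defines an equivalence

$$t:\mathsf{Fun}(\mathcal A\boxtimes\mathcal K,\mathcal L)\simeq\mathsf{Fun}(\mathcal K,\mathcal A\boxtimes\mathcal L).$$

It is pseudonatural in $\mathcal K$ and $\mathcal L$, and $t(a)=c$. Hence $t(\lambda)$ is the mate of $t(\phi):(\mathrm{id}\boxtimes f)c_{\mathcal M}\cong c_{\mathcal N}f$ with respect to $f\dashv f^R$.

By pseudonaturality of $a\dashv c$, the map $t(\phi)$ is itself the mate of $\phi^{-1}$ with respect to $a\dashv c$. So

$$t(\lambda):c_{\mathcal M}f^R\to(\mathrm{id}\boxtimes f^R)c_{\mathcal N}$$

is the map that the isomorphism $\phi^{-1}$ induces between the right adjoints of its target and its source. It is therefore invertible, and so is $\lambda$. $\square$

### 3.2 Adjoints for embeddings

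The next statement extends monadicity results of [BZBJ18] to the locally rigid case.

**Proposition 3.4.** *Let $\mathcal A$ be a locally rigid framed $E_2$-algebra. If an embedding $U\to W$ of compact surfaces is surjective on $\pi_0$, then $\mathcal A_U\to\mathcal A_W$ is affine.*

*Proof.* Suppose first that an algebra $\mathcal B$ has rigid multiplication. Then the projection

$$\mathcal M\boxtimes\mathcal N\longrightarrow\mathcal M\boxtimes_{\mathcal B}\mathcal N\tag{3.3}$$

is affine. Indeed, its image generates, and it has the right adjoint $\mathcal M\boxtimes_{\mathcal B}\delta\boxtimes_{\mathcal B}\mathcal N$.

Call a connected surface *good* if the embedding of one disk induces an affine functor. An embedding of $r\ge1$ disks factors, up to isotopy, through one disk, and the iterated product $\mathcal A^{\boxtimes r}\to\mathcal A$ is affine. By (A1) and (A2), goodness can thus be tested with any positive number of disks. Choosing one disk in each component of $U$, we draw two conclusions from (A1) and (A2):

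1. The proposition holds if all components of $U$ and $W$ are good.
2. A connected surface $W$ is good if $\mathcal A_U\to\mathcal A_W$ is affine for some non-empty $U$ with good components.

Disks are good. A connected surface with boundary is obtained by gluing bands to a disk along intervals. It is good by excision, by (3.3) for a tensor power of $\mathcal A$, and by the second conclusion.

In particular, the annulus is good. Hence both $\mathcal A\to\mathcal A_{\mathbb S^1}$ and the product of $\mathcal A_{\mathbb S^1}$ are affine. By Lemma 3.3, the algebra $\mathcal A_{\mathbb S^1}$ has rigid multiplication.

Finally, a closed connected surface is obtained by gluing a disk to its complement along a circle. It is good by (3.3) for $\mathcal B=\mathcal A_{\mathbb S^1}$. $\square$

As a consequence, Lemma 3.3 applies to the monoidal functor (2.1) for every $B$.

### 3.3 The open-closed modular functor

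**Theorem 3.5.** *For a framed $E_2$-algebra $\mathcal A$ in $\mathsf{Pr}$, the following are equivalent:*

*(a) $\mathcal A$ is locally rigid.*

*(b) There is an open-closed modular functor $Z$ that agrees with $\mathsf{FH}$, canonical maps included, on marked bordisms.*

*(c) The canonical maps of $\mathsf{FH}$ are invertible whenever all bordisms involved are disjoint unions of disks with at least one marked interval each.*

*(d) The monoidal category $\mathcal A$ underlies an open modular functor that is functorial for embeddings of surfaces.*

*Proof.* Assume (a). In six steps, we construct a modular functor $Z$ as in (b) that is functorial for embeddings. On objects, $Z(B)=\mathcal A_B$.

*Step 1: Auxiliary points.* Let $\Sigma:B_0\to B_1$ be any bordism. For an interior point $p$, put $\mathcal A_p=\mathcal A_{T_p\Sigma}\simeq\mathcal A$. Let $\varepsilon_p:\mathcal A_p\to\mathcal V$ be the lift of the identity along the unit $u_p$. It is a functor over a small disk around $p$. By Lemma 3.2, any oriented frame at $p$ identifies it with $(\varepsilon,e)$, but its definition needs no frame. For a finite set $S$ of interior points, let $\mathcal A_S$, $u_S$ and $\varepsilon_S$ be the tensor products over $p\in S$.

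Call $S$ *admissible* if $S\cup B_1$ meets every component of $\Sigma$. The disks around $S$ and the collar of $B_1$ then induce a right $\mathcal A_{B_1}$-module functor

$$o_{\Sigma,S}:\mathcal A_S\boxtimes\mathcal A_{B_1}\longrightarrow\mathcal A_\Sigma .$$

By Proposition 3.4 and Lemma 3.3, it has a cocontinuous right adjoint as a module functor. We define

$$T(\Sigma,S)=o_{\Sigma,S}^R\,i_\Sigma,\qquad Z(\Sigma,S)=(\varepsilon_S\boxtimes\mathrm{id})\,T(\Sigma,S).\tag{3.4}$$

By (L1), $T(\Sigma,S)$ is the terminal functor $\mathcal A_{B_0}\to\mathcal A_S\boxtimes\mathcal A_{B_1}$ over $\Sigma$.

*Step 2: Structure maps and coherence.* Terminality gives unique maps of functors over the relevant surfaces:

- **(G)** $(\mathrm{id}_{\mathcal A_S}\boxtimes T(\Sigma',S'))\,T(\Sigma,S)\to T(\Sigma'\circ\Sigma,S\sqcup S')$.
- **(M)** $T(\Sigma,S)\boxtimes T(\Sigma',S')\to T(\Sigma\sqcup\Sigma',S\sqcup S')$.
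- **(C)** $f_*\to T(C_f,\emptyset)$, where $C_f$ is the mapping cylinder of a diffeomorphism $f$ of 1-manifolds.
- **(E)** $T(\Sigma,S)\to T(\Sigma',\phi S)$ for an embedding $\phi:\Sigma\to\Sigma'$.
- **(D)** $(\varepsilon_{S\setminus S_0}\boxtimes\mathrm{id})\,T(\Sigma,S)\to T(\Sigma,S_0)$ for admissible sets $S_0\subset S$.

In (E), the derivative of $\phi$ identifies $\mathcal A_p$ with $\mathcal A_{\phi(p)}$. The universal property then identifies $\varepsilon_p$ with $\varepsilon_{\phi(p)}$ in a unique way.

After composition with the $\varepsilon_p$, these maps induce corresponding maps for $Z(-,-)$. The first four provide the data of a symmetric monoidal pseudofunctor. Here (C) accounts for identities, associators, unitors and symmetries, all of which are mapping cylinders.

We have to verify the axioms of a symmetric monoidal pseudofunctor, the transitivity of (D), and the compatibility of (D) with (G), (M) and (E). Each of these conditions asserts the equality of two composites that end in some $Z(W,S)$. Use the interchange isomorphisms of $\mathsf{Pr}$ to apply the $\varepsilon_p$ with $p\in S$ last. Both composites then arise by applying $\varepsilon_S\boxtimes\mathrm{id}$ to parallel maps of functors over $W$ with target $T(W,S)$. These agree because $T(W,S)$ is terminal.

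*Step 3: Invertibility.* The map (M) is invertible because $\boxtimes$ preserves adjunctions. The map (C) is invertible because both collars of $C_f$ induce equivalences.

For (G), let $\Sigma':B_1\to B_2$ and $W=\Sigma'\circ\Sigma$. Inclusions induce the square

$$\begin{array}{ccc}\mathcal A_S\boxtimes\mathcal A_{B_1}&\xrightarrow{\ o_{\Sigma,S}\ }&\mathcal A_\Sigma\\ {\scriptstyle\mathrm{id}\boxtimes i_{\Sigma'}}\big\downarrow&&\big\downarrow{\scriptstyle w}\\ \mathcal A_S\boxtimes\mathcal A_{\Sigma'}&\xrightarrow{\quad v\quad}&\mathcal A_W .\end{array}$$

By excision, this square is the tensor product over $\mathcal A_{B_1}$ of the right module functor $o_{\Sigma,S}$ and the left module functor $i_{\Sigma'}$. Since $o_{\Sigma,S}\dashv o_{\Sigma,S}^R$ is an adjunction of module functors, we have

$$v^R=o_{\Sigma,S}^R\boxtimes_{\mathcal A_{B_1}}\mathrm{id}.$$

The mate $(\mathrm{id}\boxtimes i_{\Sigma'})\,o_{\Sigma,S}^R\to v^Rw$ is then the interchange isomorphism of the relative tensor product. The map (G) is obtained from this mate by precomposing with $i_\Sigma$ and postcomposing with $\mathrm{id}\boxtimes o_{\Sigma',S'}^R$. Hence it is invertible.

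For (D), transitivity reduces us to $S=S_0\sqcup\{p\}$. Put $\mathcal N=\mathcal A_{S_0}\boxtimes\mathcal A_{B_1}$. As $S_0$ is admissible, we can slide the disk around $p$ to another of the disks or to the collar of $B_1$. This gives

$$o_{\Sigma,S}\cong o_{\Sigma,S_0}\circ a_{\mathcal N},$$

where $\mathcal A_p\simeq\mathcal A$ acts by left multiplication on the corresponding factor of $\mathcal N$. Therefore $T(\Sigma,S)\cong c_{\mathcal N}T(\Sigma,S_0)$. Under this isomorphism, (D) is induced by the map

$$(\varepsilon\boxtimes\mathrm{id})c_{\mathcal N}\longrightarrow\mathsf{Lift}_{u\boxtimes\mathrm{id}}(c_{\mathcal N})=\mathsf{Lift}_{a_{\mathcal N}(u\boxtimes\mathrm{id})}(\mathrm{id})\cong\mathrm{id}_{\mathcal N}.$$

This map is invertible by Lemma 3.2, applied to the module functor $c_{\mathcal N}$.

*Step 4: Removing the points.* The admissible subsets of $\Sigma$ form a non-empty directed poset. The maps (D) form a transitive system of isomorphisms between the $Z(\Sigma,S)$. Let $Z(\Sigma)$ be its limit, which is canonically isomorphic to each $Z(\Sigma,S)$. By Step 2, the maps (G), (M), (C) and (E) descend to $Z$ and satisfy the axioms.

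*Step 5: Isotopy invariance.* Let $\phi_t:\Sigma\to\Sigma'$ be an isotopy of embeddings. Suppose first that it is stationary near an admissible set $S$. It then gives an isomorphism $\phi_{0*}\cong\phi_{1*}$ compatible with $i_\Sigma$ and $o_{\Sigma,S}$. By terminality, $\phi_0$ and $\phi_1$ induce the same map (E).

In general, choose disjoint admissible sets $S$ and $S'$. Choose a smooth function $h:\Sigma\to[0,1]$ that equals $1$ near $S$ and $0$ near $S'$, and put

$$\psi_{s,t}(x)=\phi_{h(x)s+(1-h(x))t}(x).$$

Since $\Sigma$ is compact and embeddings are $C^1$-open, $\psi_{s,t}$ is an embedding when $|s-t|$ is small. The isotopy from $\phi_t=\psi_{t,t}$ to $\psi_{s,t}$ is stationary near $S'$. The isotopy from $\psi_{s,t}$ to $\psi_{s,s}=\phi_s$ is stationary near $S$. Hence $Z(\phi_t)$ is locally constant in $t$, and therefore constant.

We have now shown that $Z$ is an open-closed modular functor and that it is functorial for embeddings.

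*Step 6: Comparison with $\mathsf{FH}$.* The functor $Z(\Sigma)$ is a functor over $\Sigma$, so it has a unique map to $\mathsf{FH}(\Sigma)$. By terminality, these maps are compatible with gluing, disjoint unions and mapping classes.

Let $\Sigma$ be marked. In each component that misses $B_1$, choose an interval in $B_0$ and a point next to it. These points form an admissible set $S$. Through the chosen intervals, $\mathcal A_S$ acts from the left on $\mathcal A_{B_0}$ and $\mathcal A_\Sigma$, and both $i_\Sigma$ and $o_{\Sigma,S}$ are module functors. By Lemma 3.3, so is $T(\Sigma,S)$. Applying Lemma 3.2 to one factor of $\mathcal A_S$ at a time, and then (L2), we find

$$Z(\Sigma,S)=\mathsf{Lift}_{u_S\boxtimes\mathrm{id}}\,\mathsf{Lift}_{o_{\Sigma,S}}(i_\Sigma)=\mathsf{FH}(\Sigma).$$

This proves (b). For a disk with exactly one outgoing interval, $o_\Sigma$ is an equivalence. So the monoidal category underlying $Z$ is $\mathcal A$, which proves (d).

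*The converse implications.* Clearly (b) implies (c). Let $P$ be the disk from two intervals to one, let $P^\dagger$ be the reversed disk, and write $1$ for the strip.

Assume (c). The snake identities for the two bent strips show that $\mathcal A$ is dualizable. We have

$$\mathsf{FH}(P)=\mu,\qquad \mathsf{FH}(P^\dagger)=\mathsf{Lift}_\mu(\mathrm{id})=:\delta,\qquad \mathsf{FH}(P^\dagger\circ P)=\mathsf{Lift}_\mu(\mu).$$

By assumption, $\delta\mu\to\mathsf{Lift}_\mu(\mu)$ is invertible. The identity of $\mu$ therefore defines a map $\mathrm{id}\to\delta\mu$. Together with $\mu\delta\to\mathrm{id}$, it satisfies one triangle identity by definition, and the other by the universal property of $\delta$. So $\mu\dashv\delta$ in $\mathsf{Pr}$.

The canonical map for the disk $(P\sqcup1)\circ(1\sqcup P^\dagger)$ is the mate

$$(\mu\boxtimes\mathrm{id})(\mathrm{id}\boxtimes\delta)\longrightarrow\delta\mu$$

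of the associator. This is the lax left module structure of $\delta$, which is thus strong. The mirror image treats the right module structure. Hence (a) holds.

Assume (d). Again $\mathcal A$ is dualizable. Every embedding between two disks with the same non-empty set of marked intervals is isotopic to a diffeomorphism, by pushing the free boundary across the complementary bigons. This diffeomorphism is unique up to isotopy.

Consider the embedding $1\sqcup1\to P^\dagger\circ P$ of two strips, and the embedding $P\circ P^\dagger\to1$ that fills the hole. Their triangle composites are self-embeddings of disks, hence isotopic to identities. So $P\dashv P^\dagger$. The two mates of the associator are embeddings between disks, hence invertible. Applying the modular functor gives (a). $\square$

**Corollary 3.6.** *In the linear setting, let $\mathcal A$ have enough compact projective objects. The conditions of Theorem 3.5 hold if and only if all of these objects are dualizable.*

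*In that case, $Z(\Sigma)$ is given by (1.1) for every marked bordism $\Sigma:B\to\emptyset$, where $B$ may contain circles. For a connected bordism $\Sigma:\emptyset\to\emptyset$, closed or not, we have*

$$Z(\Sigma)\cong\int^{Q\in\mathsf{cp}(\mathcal A)}\mathsf{Hom}_{\mathcal A}(I,Q)\otimes\mathsf{Hom}_{\mathcal A_\Sigma}(fQ,\mathcal O_\Sigma),$$

*where $f:\mathcal A\to\mathcal A_\Sigma$ is induced by a disk.*

*Proof.* Such an $\mathcal A$ is dualizable in $\mathsf{Pr}$ [BCJF15, Lemma 3.5]. It has rigid multiplication if and only if its compact projective objects are dualizable [BJS21, Definition-Proposition 4.1].

Affine functors preserve compact projective objects and have generating image. So $\mathcal A_B$ has enough compact projective objects, and (L3) gives (1.1).

For the last formula, (3.4) with a single point gives $Z(\Sigma)=\varepsilon(f^R\mathcal O_\Sigma)$. Write $f^R\mathcal O_\Sigma$ as a coend over $\mathsf{cp}(\mathcal A)$, and use $\varepsilon(Q)=\mathsf{Hom}(I,Q)$, which holds by Lemma 3.2 and (L3). $\square$

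**Corollary 3.7.** *In the linear setting, $Z(\mathbb S^1)$ is equivalent as a category to the Drinfeld center of $\mathcal A$, for every locally rigid framed $E_2$-algebra $\mathcal A$.*

*Proof.* The bent cylinders make $\mathcal A_{\mathbb S^1}$ self-dual. The restriction of $Z$ to disks is a cyclic associative algebra, so $\mathcal A^*\simeq\mathcal A$ as bimodules. As in [Yer26, Section 3.5], excision now gives

$$\mathcal A_{\mathbb S^1}^*\simeq\mathsf{Fun}_{\mathcal A|\mathcal A}(\mathcal A,\mathcal A^*)\simeq\mathsf{Fun}_{\mathcal A|\mathcal A}(\mathcal A,\mathcal A),$$

and the last category is the Drinfeld center. $\square$

**Example 3.8 (No compact objects).** Let $R$ be the localization of $k[x^q:q\in\mathbb Q_{\ge0}]$ at its augmentation ideal. The maximal ideal $\mathfrak m$ is flat and satisfies $\mathfrak m\otimes_R\mathfrak m=\mathfrak m$. Let $\mathcal E$ be the category of $R$-modules $M$ for which $\mathfrak m\otimes_RM\to M$ is invertible. This is the symmetric monoidal category of almost modules [GR03].

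It is a retract of $\mathsf{Mod}_R$ in $\mathsf{Pr}$, hence dualizable. The right adjoint of its product is restriction along $R\otimes R\to R$, which is a cocontinuous bimodule functor. So $\mathcal E$ is locally rigid.

The inclusion $\mathcal E\to\mathsf{Mod}_R$ has the cocontinuous right adjoint $\mathfrak m\otimes_R-$, so it preserves compact objects. By Nakayama's lemma, the only compact object of $\mathcal E$ is zero. Theorem 3.5 nevertheless applies to $\mathcal E$, and to $\mathcal E\boxtimes\mathcal A$ for any locally rigid $\mathcal A$.

### 3.4 Homotopy coherence

Let $\mathsf{Bord}_\infty$ be the symmetric monoidal $\infty$-category of all oriented open-closed bordisms [BSZ25, Section 2.1]. Its mapping spaces are disjoint unions of classifying spaces of diffeomorphism groups.

**Theorem 3.9.** *In the dg setting, let $\mathcal A$ be a locally rigid framed $E_2$-algebra with compact unit. Then $Z$ lifts to a symmetric monoidal functor from $\mathsf{Bord}_\infty$ to the $\infty$-category of presentable dg categories. It sends every bordism $\Sigma$ to $o_\Sigma^Ri_\Sigma$. In particular, a closed surface is sent to the complex $\mathsf{End}(\mathcal O_\Sigma)$.*

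*Proof.* Since $I$ is compact, $\varepsilon=u^R$. By (3.4), each $o_\Sigma^R$ is cocontinuous, and $Z(\Sigma)=o_\Sigma^Ri_\Sigma=\mathsf{FH}(\Sigma)$ for all $\Sigma$. By the proof of Theorem 3.5, all canonical maps are invertible. We organize these functors into a cocartesian fibration.

The $\infty$-category $\mathsf{Bord}_\infty$ is presented by a commutative monoid in quasi-unital semi-Segal spaces. An $n$-simplex is a surface $W$ with walls $B_0,\dots,B_n$. We equip the walls with bicollars, which is a contractible choice.

Let $\mathsf{Int}_n$ be the poset of intervals $[a,b]\subset[n]$. Let $W_{[a,b]}$ be the part of $W$ between the walls $B_a$ and $B_b$, including their bicollars. We have two diagrams of $\infty$-categories on $\mathsf{Int}_n$:

$$D_W[a,b]=\mathcal A_{W_{[a,b]}},\qquad J_n[a,b]=\{a\leftarrow a+1\leftarrow\dots\leftarrow b\}.$$

Let $\mathcal X_n$ be the space of pairs consisting of $W$ and a transformation $J_n\to D_W$. Restriction along face maps makes $\mathcal X_\bullet$ a semi-simplicial space. It is a commutative monoid under disjoint union and external tensor product. Indeed, factorization homology is lax symmetric monoidal as a functor to $\infty$-categories, and $\mathsf{Nat}(J_n,-)$ preserves products.

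The diagram $J_n$ is left Kan extended from the intervals of length at most one. So $\mathcal X_\bullet$ satisfies the Segal condition. Cylinders with their tautological isomorphisms are quasi-units. We thus obtain a symmetric monoidal functor

$$\pi:\mathcal X\longrightarrow\mathsf{Bord}_\infty .$$

The objects of $\mathcal X$ are pairs $(B,X)$ with $X\in\mathcal A_B$. The space of morphisms $(B_0,X_0)\to(B_1,X_1)$ over $\Sigma$ is

$$\mathsf{Map}_{\mathcal A_\Sigma}(o_\Sigma X_1,i_\Sigma X_0)\simeq\mathsf{Map}_{\mathcal A_{B_1}}(X_1,Z(\Sigma)X_0).$$

The fibre of $\pi$ over $B$ is $\mathcal A_B^{\mathrm{op}}$, because $D_W$ is essentially constant for a cylinder $W$.

The counit of $o_\Sigma\dashv o_\Sigma^R$ defines an edge $(B_0,X)\to(B_1,Z(\Sigma)X)$. On morphisms over a further bordism $\Sigma'$, precomposition with this edge is the map

$$\mathsf{Map}(X_2,Z(\Sigma')Z(\Sigma)X)\longrightarrow\mathsf{Map}(X_2,Z(\Sigma'\circ\Sigma)X)$$

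induced by the canonical gluing map. It is an equivalence, so the edge is $\pi$-cocartesian. Such edges are closed under tensor products, because the canonical maps for disjoint unions are invertible.

Hence $\pi$ is a cocartesian fibration of $\infty$-operads. It is classified by a lax symmetric monoidal functor from $\mathsf{Bord}_\infty$ to $\infty$-categories [Lur, Sections 2.4.1 and 2.4.2]. After passing to opposite categories, this functor sends $B$ to $\mathcal A_B$ and $\Sigma$ to $o_\Sigma^Ri_\Sigma$.

All its structure functors are cocontinuous in each variable. So it takes values in presentable $\infty$-categories, and it lifts to modules over its value $D(k)$ on $\emptyset$. The lifted functor is strong monoidal because $\mathcal A_B\boxtimes\mathcal A_{B'}\simeq\mathcal A_{B\sqcup B'}$. $\square$

**Corollary 3.10.** *Every essentially small $k$-linear abelian rigid balanced braided category $\mathcal C$ gives a symmetric monoidal functor on $\mathsf{Bord}_\infty$ that sends the interval to $\operatorname{ind}D^b(\mathcal C)$. Its value on a disk with incoming labels $X_1,\dots,X_n\in\mathcal C$ is*

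$$\mathbb R\mathsf{Hom}_{\mathcal C}(I,X_1\otimes\dots\otimes X_n).$$

*Proof.* The product of $\mathcal C$ is exact, so $\operatorname{ind}D^b(\mathcal C)$ is a framed $E_2$-algebra. It is compactly generated, its unit is compact, and its compact objects have duals. Such a dg category is dualizable and has rigid multiplication [Gai13, Appendix D.1]. Now apply Theorem 3.9. $\square$

Using $\operatorname{ind}\mathcal C$ itself is impossible in general. If $\mathcal C$ is locally finite without enough projective objects, then $\operatorname{ind}\mathcal C$ is not dualizable [BCJF15], so it underlies no open modular functor.

## 4 Beyond rigidity

We now ask whether (1.1) admits *some* gluing isomorphisms, not necessarily the canonical ones. We work in the linear setting.

In both examples, $\mathcal A$ is the category $\widehat{\mathcal P}$ of linear presheaves on a small symmetric monoidal linear category $\mathcal P$, with trivial balancing. By [AF15, Proposition 5.1], $\mathcal A_\Sigma$ is then the tensor of the commutative algebra $\mathcal A$ with the space $\Sigma$. This means:

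$(*)$ Symmetric monoidal functors $\mathcal A_\Sigma\to\mathcal K$ are the same as functors from the fundamental groupoid $\Pi_1\Sigma$ to the groupoid of linear symmetric monoidal functors $\mathcal P\to\mathcal K$.

### 4.1 Grothendieck–Verdier duality is not sufficient

Let $R=k[x]/(x^2)$. Let $\mathcal P$ be the opposite of the category of finite-dimensional $R$-modules, with the product $\otimes_R$. This is a familiar example of non-rigid duality, see e.g. the introduction of [EP24].

**Proposition 4.1.** *The pairing $\mathsf{Hom}(I,-\otimes-)$ makes $\mathcal A=\widehat{\mathcal P}$ a cyclic framed $E_2$-algebra. However, there is no open modular functor whose values are given by (1.1).*

*Proof.* As $R$ is self-injective, $D=\mathsf{Hom}_R(-,R)$ is an anti-equivalence. We have

$$\mathcal P(I,M\otimes N)=\mathsf{Hom}_R(M\otimes_RN,R)\cong\mathcal P(DM,N).$$

So the pairing is non-degenerate, with copairing $\int^MDM\boxtimes M$. It factors through the product, and the balancing is trivial. Hence $\mathcal A$ is a self-dual balanced braided algebra, which is the same as a cyclic framed $E_2$-algebra [MW23, Theorem 5.13].

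Every object of $\mathcal P$ is a sum of copies of $I=R$ and $E=k$. Let $q:E\to I$ be opposite to the quotient map. The maps $q\otimes\mathrm{id}$ and $\mathrm{id}\otimes q$ are the same isomorphism $m:E\otimes E\to E$.

Let $g$ be a monoidal automorphism of a symmetric monoidal functor $F$ on $\mathcal P$. Then $F(q)g_E=F(q)$. The two expressions for $m$ give

$$F(m)=F(m)(g_E\otimes\mathrm{id})=g_EF(m).$$

So $g$ is the identity. By $(*)$, we conclude that $\mathcal A_\Sigma\simeq\mathcal A$ for every connected $\Sigma$.

Now consider the annulus with one interval, labelled by $I$. Formula (1.1) gives $\mathsf{End}(I)=R$, on which the endomorphism $x$ of the label acts non-trivially. Excision would identify this space, naturally in the label, with

$$\int^M\mathcal P(I,I\otimes DM\otimes M)\cong\int^M\mathsf{End}_R(M).$$

This coend is spanned by endomorphisms of $R$ and of $k$. The class of $x\cdot\mathrm{id}_R$ vanishes, because this map factors as $R\to k\to R$ and the reversed composite is zero. Hence $x$ acts by zero on the coend, a contradiction. $\square$

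### 4.2 A non-rigid open modular functor

The second example is the degeneration of the Brauer category in which the zigzag is set to zero. Degenerations of this kind are known as weakly rigid categories that are not rigid. By [EP24], no such semisimple braided category has moderate growth. The point here is the behaviour on surfaces.

**Proposition 4.2.** *There is a symmetric monoidal $\mathcal A$ with enough compact projective objects that is not locally rigid, but for which (1.1) defines an open modular functor.*

*Proof.* For a groupoid $\Pi$, let $\mathcal P_\Pi$ be the linear symmetric monoidal category generated by a functor $V$ on $\Pi$ and natural symmetric maps $\cup:I\to V\otimes V$ and $\cap:V\otimes V\to I$, subject to

$$\cap\circ\cup=\mathrm{id}_I,\qquad(\cap\otimes\mathrm{id})(\mathrm{id}\otimes\cup)=0 .$$

The relations bring every word into the form of a *diagram*, or make it zero. A diagram is a matching of the endpoints by strands labelled in $\Pi$, together with a finite multiset of circles labelled by non-trivial conjugacy classes. Reversing a strand or a circle inverts its label.

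Diagrams are linearly independent. To see this, compose them by concatenation and delete trivial circles, but declare the result to be zero if a cup meets a cap in exactly one point. Under either bracketing, a triple composite is non-zero exactly when each of its arcs contains at most one cup or cap, and each new circle contains exactly one of each. So diagrams span a category, and this category satisfies the relations.

Put $\mathcal A=\widehat{\mathcal P_{\mathrm{pt}}}$. By $(*)$, we have $\mathcal A_\Sigma\simeq\widehat{\mathcal P_{\Pi_1\Sigma}}$, naturally in $\Sigma$.

*Non-rigidity.* As $I$ is compact projective, a dual of $V$ would be compact projective, hence a retract of a finite sum of powers $V^{\otimes n}$. Then $\mathrm{id}_V$ would be a linear combination of composites $(\mathrm{id}\otimes f)(g\otimes\mathrm{id})$, with diagrams $g:I\to V\otimes V^{\otimes n}$ and $f:V^{\otimes n}\otimes V\to I$. In each of these, the cap attached to the input meets a cup in exactly one point. So all of them vanish. Thus $V$ has no dual, and $\mathcal A$ is not locally rigid by Corollary 3.6.

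*The spaces (1.1).* Let $e_{ab}\in\mathsf{End}(V^{\otimes n})$ be the cap on the positions $a,b$, followed by the cup on the same positions. These idempotents commute. Let $T_n$ be the image of $\prod_{a<b}(1-e_{ab})$.

This projector annihilates all cups and caps. It differs from the identity by maps that factor through $V^{\otimes(n-2)}$. Hence the $T_n$ generate $\mathcal A$, they are mutually orthogonal, and $\mathsf{End}(T_n)=k[S_n]$. In particular, $\mathcal A\simeq\prod_n\mathsf{Rep}(S_n)$.

The value of (1.1) on $T_{n_1}\boxtimes\dots\boxtimes T_{n_r}$ is therefore a quotient of the span of diagrams in $\Sigma$ with $n_j$ endpoints on the $j$-th interval. We divide by the images of the $e_{ab}$ with $a,b$ on the same interval. A basis of the quotient is the set $\mathsf{Red}(\Sigma;n_1,\dots,n_r)$ of diagrams in which no null-homotopic arc joins an interval to itself. We use the same description for components without intervals.

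*Gluing.* For the disk with two intervals, these diagrams are the bijections. So the pairing is non-degenerate, with copairing $\bigoplus_m(T_m\boxtimes T_m)_{S_m}$.

Suppose that $\Sigma'$ arises from $\Sigma$ by gluing two intervals. Then $\Pi_1\Sigma'$ is equivalent to the groupoid obtained from $\Pi_1\Sigma$ by freely adjoining an isomorphism $s$ between their base points. By the normal form theorem for free products, every morphism has a unique reduced word in $s^{\pm1}$ and the morphisms of $\Pi_1\Sigma$. Every non-trivial conjugacy class either comes from a unique class in $\Pi_1\Sigma$, or has a cyclically reduced word involving $s$ that is unique up to rotation.

Cutting these words at the letters $s^{\pm1}$ shows that concatenation is a bijection

$$\bigsqcup_{m\ge0}\mathsf{Red}(\Sigma;n_1,\dots,n_r,m,m)/S_m\;\xrightarrow{\ \cong\ }\;\mathsf{Red}(\Sigma';n_1,\dots,n_r).$$

Its linearization is the required excision isomorphism. Concatenation is unital, independent of the order of the gluings, and equivariant for mapping classes and relabellings. We therefore obtain an open modular functor. $\square$
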